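# Vector-valued extrapolation with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantitative limited range extrapolation theorem of Cao, Liu, Si and Yabuta gives vector-valued inequalities in which the weight characteristic is raised to a product of two exponents. We replace the product by a maximum, and we prove that the new exponent is optimal for every choice of the parameters. We obtain the same result for iterated sequence spaces and for the multilinear Muckenhoupt classes, and a corresponding result for UMD sequence spaces.

## 1. Background and results

Functions are nonnegative and measurable on $\mathbb R^n$, and cubes are axis-parallel. We write $\langle f\rangle_{r,Q}=|Q|^{-1/r}\|f1_Q\|_r$ for $0<r\le\infty$, and $1/0=\infty$. For vectors $\vec x=(x_1,\dots,x_m)$ of exponents and $\vec w=(w_1,\dots,w_m)$ of weights, put $1/x=\sum_i1/x_i$ and $w=\prod_iw_i$.

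For $\mathbf t=(t^{(1)},\dots,t^{(d)})$, let $\ell^{\mathbf t}=\ell^{t^{(1)}}(\ell^{t^{(2)}}(\cdots))$, indexed by $\mathbb N^d$. Weighted inequalities are assumed and asserted only when the quantities on the right are finite.

### 1.1 Previous results

For $0<r<s\le\infty$, $x\in[r,s]$ and $p\in(r,s)$, set
$$
[w]_x=\sup_Q\langle w\rangle_{\frac1{1/x-1/s},Q}\langle w^{-1}\rangle_{\frac1{1/r-1/x},Q},
\qquad
\Gamma(p,x)=\max\Big\{\frac{1/r-1/x}{1/r-1/p},\frac{1/x-1/s}{1/p-1/s}\Big\}.
$$
For finite $x$, $[w]_x<\infty$ means $w^x\in A_{x/r}\cap RH_{(s/x)'}$. The characteristic used in [CLSY] equals $[w]_x^{1/(1/x-1/s)}$ if $x<s$, and is at most $[w]_x^x$ if $x=s$.

Fix $0<r_i<s_i\le\infty$ and $q_i\in[r_i,s_i]$ for $1\le i\le m$. In the $i$-th coordinate we use the above notation with $(r_i,s_i)$. Let $\mathcal F$ be a family of tuples $(h,f_1,\dots,f_m)$ such that, for all $\vec v$,
$$
\|hv\|_q\le\Phi([v_1]_{q_1},\dots,[v_m]_{q_m})\prod_i\|f_iv_i\|_{q_i},\tag{1.1}
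$$
where $\Phi$ is nondecreasing in each variable.

The main theorem of Cao, Liu, Si and Yabuta [CLSY, Theorem 1.1] quantifies a theorem of Cruz-Uribe and Martell [CM]. For $r_i\ge1$, $q_i<\infty$ and $\Phi$ of product form, it gives the scalar inequality at $p_i\in(r_i,s_i)$, with $C[w_i]_{p_i}^{\Gamma_i(p_i,q_i)}$ as the $i$-th argument of $\Phi$. It also gives the $\ell^{t_i}$-valued inequality, with the exponent
$$
\Gamma_i(p_i,t_i)\,\Gamma_i(t_i,q_i).\tag{1.2}
$$

The best related results that I know are the following.

* Sauer [Sa] extends the scalar theorem to off-diagonal, mixed-norm and endpoint settings, and derives vector-valued extensions. Extrapolation for multilinear weight classes is due to Li, Martell and Ombrosi [LMO], with endpoints in [LMMOV] and the sharp scalar exponent in Nieraeth [N1]. In these settings one reaches $\ell^t$ by extrapolating twice, with Fubini's theorem in between. This produces the product (1.2), and each further level of summation produces another factor.
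* One can instead extrapolate directly in a function space $X$, as in Nieraeth [N2]. For $m=1$ and $(r,s)=(1,\infty)$, the argument of $\Phi$ is then $C\|M\|_X^{1/q'}\|M\|_{X'}^{1/q}$. For weighted $L^p(\ell^t)$, the sharp maximal bounds of [CMP] turn this into the exponent
$$
\tfrac1{q'}\max\{p',p/t\}+\tfrac1q\max\{p,p'/t'\}.\tag{1.3}
$$
Cao [Ca] recently proved function space extrapolation for the multilinear classes, in terms of the norm of a multisublinear maximal operator.
* Lorist and Nieraeth [LN] obtain sharp vector-valued bounds under the stronger hypothesis of sparse domination.

### 1.2 New results

**Theorem 1.** Assume (1.1). Let $p_i,t_i^{(1)},\dots,t_i^{(d)}\in(r_i,s_i)$, and put
$$
\gamma_i=\max\big\{\Gamma_i(p_i,q_i),\Gamma_i(p_i,t_i^{(1)}),\dots,\Gamma_i(p_i,t_i^{(d)})\big\}.
$$
For all $\vec w$ and all tuples $(h_k,f_{1,k},\dots,f_{m,k})\in\mathcal F$, $k\in\mathbb N^d$,
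$$
\|(h_kw)_k\|_{L^p(\ell^{\mathbf t})}\le C\,\Phi\big(C[w_1]_{p_1}^{\gamma_1},\dots,C[w_m]_{p_m}^{\gamma_m}\big)\prod_i\|(f_{i,k}w_i)_k\|_{L^{p_i}(\ell^{\mathbf t_i})}.
$$
Here $1/t^{(l)}=\sum_i1/t_i^{(l)}$, and $C$ depends only on $n,m,d$ and the exponents.

For $d=1$, **the product (1.2) becomes a maximum**. This is a strict improvement whenever $t_i$ is not between $p_i$ and $q_i$. Indeed, both factors in (1.2) then exceed $1$, and each of the two quotients defining $\Gamma_i(p_i,q_i)$ is smaller than one of these factors. The new exponent is also strictly smaller than (1.3) for $1<q<\infty$. The two agree for $q=1,\infty$.

For example, suppose $\|T\|_{L^2(W)}\le\varphi([W]_{A_2})$ for all $W\in A_2$. Then
$$
\|T\|_{L^2(W;\ell^t)}\le C\varphi\big(C[W]_{A_2}^{2/\min\{t,t'\}}\big),\qquad1<t<\infty.
$$
The exponents (1.2) and (1.3) are $\max\{t-1,1/(t-1)\}$ and $2$. At $t=3$ both equal $2$, while ours is $4/3$.

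For the multilinear classes, fix $r_1,\dots,r_m\in(0,\infty)$ and $s\in(0,\infty]$. For $\vec x\in(0,\infty]^m$ put
$$
\delta_0(\vec x)=1/x-1/s,\qquad\delta_j(\vec x)=1/r_j-1/x_j\quad(1\le j\le m).
$$
Call $\vec x$ *admissible* if all these numbers are nonnegative, and *interior* if all are positive. Define
$$
[\vec w]_{\vec x}=\sup_Q\langle w\rangle_{1/\delta_0(\vec x),Q}\prod_{j=1}^m\langle w_j^{-1}\rangle_{1/\delta_j(\vec x),Q},
\qquad
\Gamma(\vec p,\vec x)=\max_{0\le j\le m}\frac{\delta_j(\vec x)}{\delta_j(\vec p)}.
$$

**Theorem 2.** Let $\vec q$ be admissible and $\Phi$ nondecreasing. Suppose that, for all $\vec v$ and all tuples in $\mathcal F$,
$$
\|hv\|_q\le\Phi([\vec v]_{\vec q})\prod_j\|f_jv_j\|_{q_j}.\tag{1.4}
$$
Let $\vec p,\vec t^{\,(1)},\dots,\vec t^{\,(d)}$ be interior, and put
$$
\gamma=\max\{\Gamma(\vec p,\vec q),\Gamma(\vec p,\vec t^{\,(1)}),\dots,\Gamma(\vec p,\vec t^{\,(d)})\}.
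$$
Then, with $C$ as above, all $\vec w$ and all sequences of tuples in $\mathcal F$ satisfy
$$
\|(h_kw)_k\|_{L^p(\ell^{\mathbf t})}\le C\,\Phi\big(C[\vec w]_{\vec p}^{\gamma}\big)\prod_j\|(f_{j,k}w_j)_k\|_{L^{p_j}(\ell^{\mathbf t_j})}.
$$

**Theorem 3 (optimality).** For every choice of the parameters, the exponent $\gamma$ in Theorem 2 cannot be lowered, even for $\Phi(\tau)=\tau$. Likewise, no $\gamma_i$ in Theorem 1 can be lowered, even for $\Phi(\tau_1,\dots,\tau_m)=\tau_i$.

The proof also shows that the known scalar exponents cannot be lowered in this normalization.

The last theorem quantifies, for sequence spaces, Rubio de Francia's UMD extension theorem [R2].

**Theorem 4.** Assume (1.1) with $m=1$ and $(r,s)=(1,\infty)$. Let $E$ be a UMD Banach function space over $\mathbb N$ that is $\alpha$-convex and $\beta$-concave. For $1<p<\infty$,
$$
\|(h_kw)_k\|_{L^p(E)}\le C\Phi(C[w]_p^\gamma)\|(f_kw)_k\|_{L^p(E)},
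\qquad
\gamma=\max\Big\{\frac pq,\frac{p'}{q'},\frac p\alpha,\frac{p'}{\beta'}\Big\},
$$
where $C$ depends only on $n$, $E$ and the exponents.

By Theorem 3, this exponent is optimal for $E=\ell^\alpha(\ell^\beta)$ with $1<\alpha\le\beta<\infty$.

### 1.3 Method

We do not use the Rubio de Francia algorithm. Section 2 shows that the best characteristic available in extrapolation is, up to constants, the norm of a vector-valued averaging form. Section 3 estimates that norm by a stopping time whose thresholds are chosen simultaneously.

The equivalence of weighted and vector-valued inequalities goes back to Rubio de Francia [R1]. Linear criteria involving $\ell^2$-bounds for averages appear in [N3], building on [KLW]. Entropy functionals are classical in lattice factorization [Gi]. Convex analysis and stopping times are also used in [Ca]. Lemma 7 is in the spirit of the sparse domination in [HL, LN], and the treatment of the weights in Lemma 8 follows [LMS].

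We use three standard facts about the spaces $L^p(\ell^{\mathbf t})$: Hölder's inequality, its converse (norming by products), and factorization of a function with equality in Hölder's inequality. They hold for all exponents in $(0,\infty]$, and follow from the single-exponent case one level at a time.

## 2. A criterion for the existence of weights

In Sections 2 and 3, $j$ runs over $\{0,\dots,m\}$, $N=m+1$, and $k$ runs over a finite set $I$. Fix
$$
0<r_j<\infty,\qquad r_j\le q_j\le\infty,\qquad\sum_j1/q_j=1,\qquad b_j=1/r_j-1/q_j.
$$
A tuple of weights $\vec v=(v_0,\dots,v_m)$ is *balanced* if $\prod_jv_j=1$. For such a tuple, set
$$
[\vec v]_{\vec q}=\sup_Q\prod_j\langle v_j^{-1}\rangle_{1/b_j,Q}.
$$

Here a lattice quasi-norm is called $r$-convex if $f\mapsto\||f|^{1/r}\|^r$ is a norm. Let $X_j$ be $r_j$-convex function lattices on $\mathbb R^n\times I$ with the following property.

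**(X)** We have $\|\prod_jf_j\|_1\le\prod_j\|f_j\|_{X_j}$. Every countably valued probability density on $\mathbb R^n\times I$ is a product $\prod_jy_j$ with $y_j\ge0$ and $\|y_j\|_{X_j}\le1$.

An *array* $F$ consists of functions $F_{j,k,Q}$ supported in $Q$, where $Q$ runs over a finite family of cubes. Put
$$
\Sigma(F)=\sum_{k,Q}|Q|\prod_j\langle F_{j,k,Q}\rangle_{r_j,Q},
\qquad F^*_{j,k}=\|(F_{j,k,Q})_Q\|_{\ell^{q_j}}.
$$

**Theorem 5.** Let $D=2N+1$ and $\mathsf A\ge1$. Suppose that every array satisfies
$$
\Sigma(F)\le\mathsf A\prod_j\|F_j^*\|_{X_j}.\tag{2.1}
$$
Then for all $f_j\in X_j$ there are balanced tuples $\vec v_k$, with $f_{j,k}v_{j,k}\in L^{q_j}$, such that
$$
[\vec v_k]_{\vec q}\le K,\qquad
\sum_k\prod_j\|f_{j,k}v_{j,k}\|_{q_j}\le C_0\prod_j\|f_j\|_{X_j},\tag{2.2}
$$
where $K=D\mathsf A$ and $C_0=2D^N$. Conversely, if (2.2) can always be achieved with some constants $K,C_0$, then (2.1) holds with $\mathsf A=C_0K$.

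*Proof.* For the converse, Hölder's inequality gives
$$
|Q|\prod_j\langle F_{j,k,Q}\rangle_{r_j,Q}\le[\vec v_k]_{\vec q}\prod_j\|F_{j,k,Q}v_{j,k}\|_{q_j}.
$$
Apply Hölder's inequality in $Q$, and then (2.2) with $f_j=F_j^*$.

For the direct statement, let $K=D\mathsf A$ and
$$
B_Q(\xi)=\sum_j\log\langle e^{-\xi_j}\rangle_{1/b_j,Q}.
$$
By Hölder's inequality, $g\mapsto\log\|fe^g\|_q$ is convex for every $q\in(0,\infty]$. In particular $B_Q$ is convex. If $\sum_j\xi_j=0$ and $B_\Omega(\xi)\le\log K$, then
$$
\langle e^{-(\xi_j-\bar\xi_j)}\rangle_{1/b_j,\Omega}\le K\quad\text{for every }j,\tag{2.3}
$$
where $\bar\xi_j$ is the mean of $\xi_j$ on $\Omega$. Indeed, these $N$ numbers are at least $1$ by Jensen's inequality, and their product is at most $K$.

In Steps 1 and 2, fix a cube $\Omega$ and a finite family $\mathcal Q\ni\Omega$ of subcubes of $\Omega$. Assume that each $f_{j,k}$ is simple, nonzero and supported in $\Omega$.

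*Step 1: a finite-dimensional minimization.* Fix $k$ and omit it from the notation. Consider step functions for the finite partition of $\Omega$ generated by $\mathcal Q$ and the $f_j$, discarding null sets. Minimize
$$
\sum_j\log\|f_je^{\xi_j}\|_{q_j}
\quad\text{subject to}\quad
\sum_j\xi_j=0,\quad B_Q(\xi)\le\log K\ \ (Q\in\mathcal Q).
$$
The problem is unchanged when constants of sum zero are added to the $\xi_j$. So we may impose $\bar\xi_j=0$, and then the feasible set is compact by (2.3). Hence a minimizer $\xi$ exists. Denote the minimum by $\log\omega$.

Every subgradient of $g\mapsto\log\|fe^g\|_{1/b}$ is integration against a probability density $\phi$, supported in $\{f>0\}$, for which
$$
\log\|fe^g\|_{1/b}=\int\phi\,(\log f+g-b\log\phi).\tag{2.4}
$$
For $b>0$, $\phi$ is proportional to $(fe^g)^{1/b}$. For $b=0$, it is supported where $fe^g$ is maximal. Integrals against a density are always taken over the set where it is positive.

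Since $B_Q(0)=0<\log K$, Slater's condition holds. The Kuhn–Tucker theorem [Ro, Theorems 28.2 and 28.3] gives numbers $\lambda_Q\ge0$ and simple probability densities $\phi_j,\psi_{j,Q}$ such that:

* $\phi_j$ satisfies (2.4) with $(f,g,b)=(f_j,\xi_j,1/q_j)$;
* $\psi_{j,Q}$ satisfies (2.4) with $(f,g,b)=(1_Q,-\xi_j,b_j)$;
* $\lambda_QB_Q(\xi)=\lambda_Q\log K$;
* the function $\phi_j-\sum_Q\lambda_Q\psi_{j,Q}$ does not depend on $j$.

Consequently, for **all** real $\eta_j\in L^1(\Omega)$ with $\sum_j\eta_j=0$,
$$
\begin{aligned}
\log\omega+\sum_Q\lambda_Q\log K
={}&\sum_j\int\phi_j\Big(\log f_j+\eta_j-\frac1{q_j}\log\phi_j\Big)\\
&+\sum_Q\lambda_Q\sum_j\int\psi_{j,Q}\big(-\eta_j-b_j\log(|Q|\psi_{j,Q})\big).
\end{aligned}\tag{2.5}
$$
The first three properties give this for $\eta=\xi$. The fourth shows that the right side does not depend on $\eta$.

*Step 2: estimating the minima.* Restore the index $k$. We claim that
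$$
\omega_*:=\sum_k\omega_k\le D^N\prod_j\|f_j\|_{X_j}.\tag{2.6}
$$
Put $\pi_k=\omega_k/\omega_*$. Write $\pi_k\lambda_{k,Q}=\Lambda\theta_{k,Q}$, where $\Lambda\ge0$ and $\theta$ is a probability vector on $I\times\mathcal Q$. Define probability densities on $\Omega\times I$ by
$$
\bar\phi_{j,k}=\pi_k\phi_{j,k},\qquad\bar\psi_{j,k}=\sum_Q\theta_{k,Q}\psi_{j,k,Q}.
$$
Let $\rho$ be the average of these $2N$ densities and the uniform density. It is simple and positive on $\Omega\times I$, and $\bar\phi_j,\bar\psi_j\le D\rho$.

Factor $\rho=\prod_jy_j$ using (X). By (2.1) for the single cube $\Omega$, we have $y_{j,k}\in L^{r_j}(\Omega)$. Since $\sum_j\log y_{j,k}$ is bounded on $\Omega$, each $\log y_{j,k}$ is integrable there. We may therefore use
$$
\eta_{j,k}=q_j^{-1}\log\rho_k-\log y_{j,k}
$$
in (2.5). Multiply by $\pi_k$ and sum over $k$. Because $\sum_j1/q_j=1$, the term $\sum_k\pi_k\log\pi_k$ occurs on both sides and cancels. We get
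$$
\log\omega_*+\Lambda\log K=T_1+\Lambda T_2,\tag{2.7}
$$
where
$$
T_1=\sum_j\int_{\Omega\times I}\bar\phi_j\Big(\log\frac{f_j}{y_j}+\frac1{q_j}\log\frac\rho{\bar\phi_j}\Big),
\qquad T_2=\sum_{k,Q}\theta_{k,Q}\sum_jT_{j,k,Q},
$$
$$
T_{j,k,Q}=\int\psi_{j,k,Q}\Big(\log y_{j,k}-\frac1{q_j}\log\rho_k-b_j\log(|Q|\psi_{j,k,Q})\Big).
$$

By Jensen's inequality and (X), we have $\int\bar\phi_j\log(\rho/\bar\phi_j)\le0$ and
$$
\int\bar\phi_j\log\frac{f_j}{y_j}\le\log\Big(D\int f_j\prod_{i\ne j}y_i\Big)\le\log(D\|f_j\|_{X_j}).
$$
Thus $T_1\le\log(D^N\prod_j\|f_j\|_{X_j})$.

To estimate $T_2$, use the array
$$
F_{j,k,Q}=y_{j,k}\,(\theta_{k,Q}\psi_{j,k,Q}/\rho_k)^{1/q_j}1_Q,
$$
with $0^0=1$. We have $F_j^*\le D^{1/q_j}y_j$, so $\Sigma(F)\le D\mathsf A=K$. If $\theta_{k,Q}>0$, Jensen's inequality with $\psi=\psi_{j,k,Q}$ gives
$$
\log\langle F_{j,k,Q}\rangle_{r_j,Q}
\ge\int\psi\Big(\log F_{j,k,Q}-\frac1{r_j}\log(|Q|\psi)\Big)
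=T_{j,k,Q}+\frac1{q_j}\log\frac{\theta_{k,Q}}{|Q|}.
$$
Summing over $j$ and using Jensen's inequality once more,
$$
T_2\le\sum_{\theta_{k,Q}>0}\theta_{k,Q}\log\frac{|Q|\prod_j\langle F_{j,k,Q}\rangle_{r_j,Q}}{\theta_{k,Q}}\le\log\Sigma(F)\le\log K.
$$
Now (2.7) proves (2.6).

*Step 3: passage to the limit.* Let $f_j\in X_j$ be arbitrary. By (X), each $X_j$ contains a strictly positive function $y_j$. Replacing $f_j$ by $(f_j^{r_j}+\varepsilon y_j^{r_j})^{1/r_j}$, it suffices to prove (2.2) with $C_0=D^N$ for strictly positive $f_j$. (If an original $f_j$ is zero, the sum in (2.2) vanishes.)

Let $\Omega_L=[-L,L]^n$. Choose increasing finite families $\mathcal Q_L\ni\Omega_L$ of subcubes of $\Omega_L$, whose union is the family of all rational cubes. Choose nonzero simple functions $f^L_{j,k}\uparrow f_{j,k}$ supported in $\Omega_L$. Steps 1 and 2 give minimizers $\xi^L_{j,k}$, which we normalize to have mean zero on $\Omega_1$.

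Fix $l$ and let $L\ge l$. By (2.3) on $\Omega_l$, the negative parts of $\xi^L_{j,k}-\bar\xi^L_{j,k}$ are bounded in $L^2(\Omega_l)$. These functions sum to zero over $j$, so their positive parts are bounded too. The normalization on $\Omega_1$ then bounds the means. Hence $(\xi^L_{j,k})_{L\ge l}$ is bounded in $L^2(\Omega_l)$.

By weak compactness, Mazur's lemma and diagonalization, a sequence of convex combinations of later and later terms $\xi^L$ converges almost everywhere to a finite limit $\xi$. It satisfies $\sum_j\xi_{j,k}=0$. For fixed $l$, the conditions
$$
B_Q(\xi_{\cdot,k})\le\log K\ \ (Q\in\mathcal Q_l),\qquad
\sum_k\prod_j\|f^l_{j,k}e^{\xi_{j,k}}\|_{q_j}\le D^N\prod_j\|f_j\|_{X_j}
$$
are convex, and they hold for $\xi^L$ whenever $L\ge l$. By Fatou's lemma they hold for the limit.

Put $v_{j,k}=e^{\xi_{j,k}}$ and let $l\to\infty$. Every cube lies in rational cubes of arbitrarily close volume, so (2.2) follows. The norms $\|f_{j,k}v_{j,k}\|_{q_j}$ are all positive, and hence all finite. ∎

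## 3. The sharp averaging inequality

We keep the notation of Section 2. Let $E_j$ be $r_j$-convex lattices on $\mathbb R^I$, and let
$$
\mathcal M(f_0,\dots,f_m)=\sup_Q1_Q\prod_j\langle f_j\rangle_{r_j,Q}.
$$
We make three assumptions.

**(E1)** We have $\|\prod_je_j\|_{\ell^1}\le\prod_j\|e_j\|_{E_j}$. Every probability vector is a product $\prod_je_j$ with $e_j\ge0$ and $\|e_j\|_{E_j}\le1$.

**(E2)** For every cube $S$ and all $f_j$ supported in $S\times I$,
$$
\sum_k\int_S\mathcal M(f_{0,k},\dots,f_{m,k})\le H|S|\prod_j\|f_j\|_{L^\infty(E_j)}.
$$

**(E3)** $E_j$ is $t_j$-concave with constant $\kappa$, where $t_j\in[r_j,\infty]$. That is, for finite sequences $(e^\nu)$ in $E_j$,
$$
\big\|(\|e^\nu\|_{E_j})_\nu\big\|_{\ell^{t_j}}\le\kappa\,\big\|\,\|(e^\nu)_\nu\|_{\ell^{t_j}}\big\|_{E_j}.
$$

Condition (E2) is an unweighted local form of the multilinear UMD condition of [LN]. Condition (E3) persists, with the same constant, when $t_j$ is increased [LT, Proposition 1.d.5].

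**Theorem 6.** Let $r_j<p_j\le\infty$ and $\sum_j1/p_j=1$. Put
$$
a_j=\frac1{r_j}-\frac1{p_j},\qquad
\gamma=\max_j\frac{1/r_j-1/\max\{q_j,t_j\}}{a_j}.\tag{3.1}
$$
For every balanced $\vec w$ and every array $F$,
$$
\Sigma(F)\le C[\vec w]_{\vec p}^\gamma\prod_j\|F_j^*w_j\|_{L^{p_j}(E_j)}.
$$
The constant depends only on $n,m,H,\kappa$ and the exponents.

Note that $\gamma\ge1$, since $\sum_jb_j=\sum_ja_j$.

### 3.1 A simultaneous stopping time

Let $\mathcal T$ consist of the dyadic subcubes of a cube, down to a fixed generation. Write
$$
\mathcal T(S)=\{Q\in\mathcal T:Q\subseteq S\},\qquad[Q,S]=\{R\in\mathcal T:Q\subseteq R\subseteq S\}.
$$
For an array indexed by $\mathcal T$ and for $\mathcal C\subseteq\mathcal T$, define the scalar function
$$
F_j^{\mathcal C}=\big\|\big(\|(F_{j,k,Q})_{Q\in\mathcal C}\|_{\ell^{q_j}}\big)_k\big\|_{E_j}.
$$
A family $\mathcal S\subseteq\mathcal T$ is *sparse* if there are disjoint sets $U_S\subseteq S$, $S\in\mathcal S$, with $|U_S|\ge|S|/2$.

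**Lemma 7.** Assume only that each $E_j$ is $r_j$-convex. Suppose that, for every $S\in\mathcal T$, every bounded array $G$ indexed by $\mathcal T(S)$ satisfies
$$
\Sigma(G)\le A|S|\prod_j\|G_j^{\mathcal T(S)}\|_\infty.\tag{3.2}
$$
Then for every bounded array $F$ indexed by $\mathcal T$ there are a sparse family $\mathcal S$ and families $\mathcal C^+(S)\subseteq\mathcal T(S)$, $S\in\mathcal S$, such that each cube belongs to at most two of the $\mathcal C^+(S)$, and
$$
\Sigma(F)\le CA\sum_{S\in\mathcal S}|S|\prod_j\big\langle F_j^{\mathcal C^+(S)}\big\rangle_{r_j,S}.\tag{3.3}
$$
One may take $C=\prod_j(2^{n+1}N)^{1/r_j}$.

The bounded overlap of the families $\mathcal C^+(S)$ is what yields the sharp exponent.

*Proof.* Fix $S\in\mathcal T$. For $Q\in\mathcal T(S)$ put
$$
\mu_j(Q)=\langle F_j^{[Q,S]}\rangle_{r_j,Q}.
$$
Consider vectors $\lambda=(\lambda_j)$ with $\lambda_j$ in the finite set $V_j=\{0\}\cup\{\mu_j(Q):Q\in\mathcal T(S)\}$. Call $Q$ *$\lambda$-good* if $\mu_j(Q)\le\lambda_j$ for all $j$.

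Let $\mathcal P_j(\lambda)$ consist of the cubes $P\in\mathcal T(S)$ with $\mu_j(P)>\lambda_j$, all of whose strict ancestors in $\mathcal T(S)$ are $\lambda$-good. Distinct cubes of $\mathcal P=\bigcup_j\mathcal P_j(\lambda)$ are disjoint.

Choose $\lambda$ minimal, in the coordinatewise order, subject to
$$
\sum_{P\in\mathcal P_j(\lambda)}|P|\le\frac{|S|}{2N}\quad\text{for every }j.\tag{3.4}
$$
This is possible because the largest vector satisfies (3.4).

Let $\mathcal C$ consist of the cubes of $\mathcal T(S)$ that are not contained in a member of $\mathcal P$. All of them are $\lambda$-good, and $S\in\mathcal C$ by (3.4). Put $\mathcal C^+=\mathcal C\cup\mathcal P$. These are exactly the cubes all of whose strict ancestors in $\mathcal T(S)$ are $\lambda$-good.

We first show that
$$
\lambda_j\le(2N)^{1/r_j}\langle F_j^{\mathcal C^+}\rangle_{r_j,S}.\tag{3.5}
$$
Assume $\lambda_j>0$, and obtain $\lambda'$ by lowering $\lambda_j$ to the next element of $V_j$. Every $\lambda'$-good cube is $\lambda$-good, so $\mathcal P_i(\lambda')\subseteq\mathcal P_i(\lambda)$ for $i\ne j$. By minimality, the cubes of $\mathcal P_j(\lambda')$ therefore have total measure greater than $|S|/(2N)$. Each such cube $P$ satisfies $\mu_j(P)\ge\lambda_j$ and $[P,S]\subseteq\mathcal C^+$. Thus
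$$
\int_S(F_j^{\mathcal C^+})^{r_j}\ge\sum_{P\in\mathcal P_j(\lambda')}|P|\mu_j(P)^{r_j}\ge\frac{|S|}{2N}\lambda_j^{r_j},
$$
which is (3.5).

The cubes of $\mathcal P$, together with the cubes of $\mathcal C$ in the last generation of $\mathcal T$, form a partition $\Pi$ of $S$. Each $Q\in\mathcal C$ is a union of members of $\Pi$. Define
$$
G_{j,k,Q}=\sum_{P\in\Pi}\langle F_{j,k,Q}\rangle_{r_j,P}1_P\quad(Q\in\mathcal C),
$$
and $G_{j,k,Q}=0$ otherwise. For $Q\in\mathcal C$, this does not change the $r_j$-average over $Q$.

For $P\in\Pi$, let $\hat P$ be the smallest cube of $\mathcal C$ containing $P$. It is $P$ or its parent, and $F_j^{\mathcal C}=F_j^{[\hat P,S]}$ on $P$. Since $q_j\ge r_j$, the lattice $E_j(\ell^{q_j})$ is $r_j$-convex. Minkowski's inequality therefore gives, on $P$,
$$
G_j^{\mathcal T(S)}\le\langle F_j^{\mathcal C}\rangle_{r_j,P}\le2^{n/r_j}\mu_j(\hat P)\le2^{n/r_j}\lambda_j.
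$$
By (3.2) and (3.5), the cubes of $\mathcal C$ contribute at most $CA|S|\prod_j\langle F_j^{\mathcal C^+}\rangle_{r_j,S}$ to $\Sigma(F)$.

Start with the top cube of $\mathcal T$, and repeat the construction in every member of $\mathcal P$. Let $\mathcal S$ be the family of all starting cubes. It is sparse by (3.4), with $U_S=S\setminus\bigcup\mathcal P(S)$. The families $\mathcal C(S)$ partition $\mathcal T$, and each cube belongs to at most one $\mathcal P(S)$. Summing over $S$ proves the lemma. ∎

### 3.2 The weighted sparse estimate

**Lemma 8.** Let $\gamma\ge1$ and $1/z_j=\max\{0,1/r_j-\gamma a_j\}$. If $\mathcal S\subseteq\mathcal T$ is sparse and $\vec w$ is balanced, then for all functions $G_{j,S}$,
$$
\sum_{S\in\mathcal S}|S|\prod_j\langle G_{j,S}\rangle_{r_j,S}\le C[\vec w]_{\vec p}^\gamma\prod_j\|(G_{j,S}w_j)_S\|_{L^{p_j}(\ell^{z_j})}.
$$

*Proof.* Put $\sigma_j=w_j^{-1/a_j}$ and $g_{j,S}=G_{j,S}\sigma_j^{-1/r_j}$. A superscript $\sigma$ will denote an average with respect to $\sigma\,dx$. Then
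$$
\langle G_{j,S}\rangle_{r_j,S}=\langle g_{j,S}\rangle^{\sigma_j}_{r_j,S}\langle\sigma_j\rangle_{1,S}^{1/r_j},
\qquad
\|(G_{j,S}w_j)_S\|_{L^{p_j}(\ell^{z_j})}=\|(g_{j,S})_S\|_{L^{p_j}(\sigma_j;\ell^{z_j})}.
$$

Let $a=\sum_ja_j=\sum_j1/r_j-1$. Since $\prod_j\sigma_j^{a_j}=1$, Hölder's inequality gives
$$
(|S|/2)^a\le|U_S|^a\le\prod_j\sigma_j(U_S)^{a_j}.
$$
Also $\prod_j\langle\sigma_j\rangle_{1,S}^{a_j}\le[\vec w]_{\vec p}$. Hence
$$
\begin{aligned}
|S|\prod_j\langle\sigma_j\rangle_{1,S}^{1/r_j}
&\le[\vec w]_{\vec p}^\gamma\,|S|^{(\gamma-1)a}\prod_j\sigma_j(S)^{1/r_j-\gamma a_j}\\
&\le C[\vec w]_{\vec p}^\gamma\prod_j\sigma_j(S)^{1/z_j}\sigma_j(U_S)^{1/p_j-1/z_j}.
\end{aligned}
$$
When $1/r_j-\gamma a_j<0$, the last step also uses $\sigma_j(S)\ge\sigma_j(U_S)$.

Apply Hölder's inequality in $S$ with exponents $p_j$, and drop the index $j$. It remains to show that, for $r<p\le z\le\infty$ and $g=\|(g_S)_S\|_{\ell^z}$,
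$$
\big\|\big(\langle g_S\rangle^\sigma_{r,S}\,\sigma(S)^{1/z}\sigma(U_S)^{1/p-1/z}\big)_S\big\|_{\ell^p}\le C\|g\|_{L^p(\sigma)}.\tag{3.6}
$$

This is clear if $p=\infty$. Otherwise let $\vartheta=p/z\in[0,1]$, and read $g_Sg^{\vartheta-1}$ as $0$ where $g=0$. Since $1/z+(1-\vartheta)/r\le1/r$, Hölder's inequality bounds the $S$-th term in (3.6) by
$$
\|g_Sg^{\vartheta-1}\|_{L^z(\sigma)}\big(\langle g\rangle^\sigma_{r,S}\,\sigma(U_S)^{1/p}\big)^{1-\vartheta}.
$$
The first factors have $\ell^z$-norm at most $\|g\|_{L^p(\sigma)}^\vartheta$. The sets $U_S$ are disjoint, and the dyadic maximal operator of the measure $\sigma$ has norm at most $(p/r)'$ on $L^{p/r}(\sigma)$. Therefore
$$
\sum_S(\langle g\rangle^\sigma_{r,S})^p\sigma(U_S)\le C\|g\|_{L^p(\sigma)}^p.
$$
Hölder's inequality with $1/p=1/z+(1-\vartheta)/p$ now gives (3.6). ∎

### 3.3 Proof of Theorem 6

By monotone convergence, we may assume that $F$ is bounded.

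We first reduce to arrays indexed by a tree $\mathcal T$. By the three lattice theorem [LeN], each cube $Q$ lies in a cube $Q'$ of one of $3^n$ dyadic lattices, with $|Q'|\le6^n|Q|$. Finitely many cubes of one lattice have a common ancestor. Treat each lattice separately, and put $F'_{j,k,R}=\|(F_{j,k,Q})_{Q:\,Q'=R}\|_{\ell^{q_j}}$. Then $(F')^*_j\le F_j^*$. By Hölder's inequality, and Minkowski's inequality with $q_j\ge r_j$,
$$
\sum_{Q:\,Q'=R}|Q|\prod_j\langle F_{j,k,Q}\rangle_{r_j,Q}
\le C|R|\sum_{Q:\,Q'=R}\prod_j\langle F_{j,k,Q}\rangle_{r_j,R}
\le C|R|\prod_j\langle F'_{j,k,R}\rangle_{r_j,R}.
$$
This proves the reduction.

Next we verify (3.2). If $I$ is a singleton and $E_j=\mathbb R$, it holds with $A=1$, because
$$
\Sigma(G)\le\sum_Q\prod_j\|G_{j,Q}\|_{q_j}\le\prod_j\|G_j^*\|_{q_j}\le|S|\prod_j\|G_j^*\|_\infty.
$$
For general $I$, apply this scalar case of Lemma 7 on $\mathcal T(S)$, separately for each $k$. We obtain sparse families $\mathcal S_k\subseteq\mathcal T(S)$ with
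$$
\Sigma(G)\le C\sum_k\sum_{R\in\mathcal S_k}|R|\prod_j\langle G^*_{j,k}\rangle_{r_j,R}
\le2C\sum_k\int_S\mathcal M(G^*_{0,k},\dots,G^*_{m,k}).
$$
By (E2), condition (3.2) holds with $A=2CH$.

Now apply Lemma 7 to $F$, and then Lemma 8 with $G_{j,S}=F_j^{\mathcal C^+(S)}$. By (3.1), $z_j\ge\max\{q_j,t_j\}$. Thus (E3), the inclusion $\ell^{q_j}\subseteq\ell^{z_j}$ and the bounded overlap of the $\mathcal C^+(S)$ give the pointwise bound
$$
\|(G_{j,S})_S\|_{\ell^{z_j}}\le2^{1/q_j}\kappa\,\|F_j^*\|_{E_j}.
$$
The theorem follows. ∎

**Corollary 9.** Under the assumptions of Theorem 6, let $\vec w$ be balanced with $[\vec w]_{\vec p}<\infty$, and let $f_jw_j\in L^{p_j}(E_j)$. Then there are balanced tuples $\vec v_k$, with $f_{j,k}v_{j,k}\in L^{q_j}$, such that
$$
[\vec v_k]_{\vec q}\le C[\vec w]_{\vec p}^\gamma,\qquad
\sum_k\prod_j\|f_{j,k}v_{j,k}\|_{q_j}\le2D^N\prod_j\|f_jw_j\|_{L^{p_j}(E_j)}.
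$$

*Proof.* Let $\|f\|_{X_j}=\|fw_j\|_{L^{p_j}(E_j)}$. These lattices are $r_j$-convex, and the inequality in (X) follows from (E1) and Hölder's inequality.

Given a countably valued density $\rho$, put $R=\sum_k\rho_k$. Where $R>0$, factor each of the countably many values of $\rho/R$ as $\prod_je_j$, using (E1). Take $y_j=R^{1/p_j}e_j/w_j$ there, and $y_j=0$ elsewhere. This proves (X). Now combine Theorems 5 and 6. ∎

## 4. Proofs of Theorems 1, 2 and 4

**Lemma 10.** Let $t_j^{(l)}\in(r_j,\infty]$ and $\sum_{j=0}^m1/t_j^{(l)}=1$ for $1\le l\le d$. The spaces $E_j=\ell^{\mathbf t_j}$ over $I=\{1,\dots,M\}^d$ satisfy (E1)–(E3), with $t_j=\max_lt_j^{(l)}$, $\kappa=1$, and $H$ independent of $M$.

*Proof.* Convexity and (E3) follow from Minkowski's inequality. Condition (E1) is Hölder's inequality together with factorization.

For $d=1$, (E2) follows from the bound $\mathcal M(\vec f)\le\prod_j(M(f_j^{r_j}))^{1/r_j}$, Hölder's inequality on $\mathbb R^n\times I$ with exponents $t_j$, and the boundedness of the Hardy–Littlewood maximal operator on $L^{t_j/r_j}$.

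For general $d$, fix any $p_j>r_j$ with $\sum_j1/p_j=1$. We show by induction on $d$ that there is a nondecreasing function $\varphi_d$, independent of $I$, such that all balanced $\vec w$ satisfy
$$
\sum_k\int\mathcal M(f_{0,k},\dots,f_{m,k})\le\varphi_d([\vec w]_{\vec p})\prod_j\|f_jw_j\|_{L^{p_j}(\ell^{\mathbf t_j})}.\tag{4.1}
$$
For $d=0$ this is the known scalar weighted bound for $\mathcal M$, with $\varphi_0(\tau)=C\tau^{\max_j1/(r_ja_j)}$ [N1, Proposition 2.14].

For the induction step write $k=(k_1,k')$. By the case $d=1$ of the lemma, Corollary 9 applies with $E_j=\ell^{t_j^{(1)}}$ and $\vec q=\vec p$. Apply it to the functions obtained from $f_j$ by taking the norm in $k'$. For each $k_1$, use the induction hypothesis with the resulting weight $\vec v_{k_1}$, and sum over $k_1$. This proves (4.1).

Taking all $w_j=1$ in (4.1) gives (E2). ∎

We need a rescaled form of Corollary 9. Let $r_j\le q_j$ and $r_j<p_j,t_j^{(l)}$ as before, but suppose that
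$$
\sum_{j=0}^m\frac1{p_j}=\sum_{j=0}^m\frac1{q_j}=\sum_{j=0}^m\frac1{t_j^{(l)}}=\frac1u,\qquad0<u<\infty.
$$
Apply Corollary 9 and Lemma 10 to $f_j^u$ and $w_j^u$, with all exponents divided by $u$. This does not change the number $\gamma$ in (3.1), where $t_j=\max_lt_j^{(l)}$. We obtain balanced tuples $\vec v_k$ with
$$
[\vec v_k]_{\vec q}\le C[\vec w]_{\vec p}^\gamma,\qquad
\Big\|\Big(\prod_{j=0}^m\|f_{j,k}v_{j,k}\|_{q_j}\Big)_k\Big\|_{\ell^u}\le C\prod_{j=0}^m\|f_jw_j\|_{L^{p_j}(\ell^{\mathbf t_j})},\tag{4.2}
$$
and all the norms on the left are finite.

We now return to the notation of Section 1. By monotone convergence, it suffices to treat finite index sets $I$, with constants independent of $I$.

*Proof of Theorem 2.* Choose $0<u<\min\{p,q,t^{(1)},\dots,t^{(d)}\}$. Add a coordinate $j=0$ by setting
$$
\frac1{r_0}=\frac1u-\frac1s,\qquad\frac1{x_0}=\frac1u-\frac1x\quad(x=p,q,t^{(l)}),\qquad w_0=\frac1w.
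$$
Then $1/r_0-1/x_0=\delta_0(\vec x)$. So the characteristics and the exponent $\gamma$ in (4.2) are those of Theorem 2.

Let $\|f_0w_0\|_{L^{p_0}(\ell^{\mathbf t_0})}\le1$, and take $\vec v_k$ from (4.2). Since $\prod_{j\ge1}v_{j,k}=1/v_{0,k}$, Hölder's inequality and (1.4) give
$$
\|h_kf_{0,k}\|_u\le\|h_k/v_{0,k}\|_q\|f_{0,k}v_{0,k}\|_{q_0}\le\Phi(C[\vec w]_{\vec p}^\gamma)\prod_{j=0}^m\|f_{j,k}v_{j,k}\|_{q_j}.
$$
Take the $\ell^u$-norm in $k$ and use (4.2). The supremum of the left side over $f_0$ is $\|(h_kw)_k\|_{L^p(\ell^{\mathbf t})}$. ∎

*Proof of Theorem 1.* Choose $0<u<\min_ir_i$, and write $1/\tilde x=1/u-1/x$. By the converse of Hölder's inequality and factorization,
$$
\|(h_kw)_k\|_{L^p(\ell^{\mathbf t})}=\sup\Big\|\Big(h_k\prod_ig_{i,k}\Big)_k\Big\|_{L^{u/m}(\ell^{u/m})},
$$
where the supremum is over all $g_i$ with $\|g_i/w_i\|_{L^{\tilde p_i}(\ell^{\tilde{\mathbf t}_i})}\le1$.

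For each $i$, apply (4.2) with two coordinates. Use the functions $(g_i,f_i)$, the weights $(1/w_i,w_i)$, the lower exponents $(\tilde s_i,r_i)$, and the pairs $(\tilde x,x)$ for $x=p_i,q_i,t_i^{(l)}$. We get weights $v_{i,k}$ with $[v_{i,k}]_{q_i}\le K_i:=C[w_i]_{p_i}^{\gamma_i}$, such that the numbers
$$
c_{i,k}=\|f_{i,k}v_{i,k}\|_{q_i}\|g_{i,k}/v_{i,k}\|_{\tilde q_i}
$$
satisfy $\|(c_{i,k})_k\|_{\ell^u}\le C\|f_iw_i\|_{L^{p_i}(\ell^{\mathbf t_i})}$. By Hölder's inequality and (1.1),
$$
\Big\|h_k\prod_ig_{i,k}\Big\|_{u/m}\le\Phi(K_1,\dots,K_m)\prod_ic_{i,k}.
$$
Hölder's inequality in $k$ completes the proof. ∎

*Proof of Theorem 4.* Let $E_1$ and $E_0$ be the restrictions to $I$ of $E$ and of its Köthe dual $E'$. Take $r_0=r_1=1$, $\vec p=(p',p)$ and $\vec q=(q',q)$. The assumptions of Section 3 hold uniformly in $I$:

* (E1) is Lozanovskii's factorization theorem [Lo], which is exact in finite dimensions by compactness.
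* For UMD $E$, the coordinatewise maximal operator is bounded on $L^2(E)$ and $L^2(E')$ [Bo, R2]. Together with Hölder's inequality, this gives (E2).
* $E'$ is $\alpha'$-concave [LT, Proposition 1.d.4], so (E3) holds with $(t_0,t_1)=(\alpha',\beta)$.

The exponent (3.1) is the one stated in the theorem. Let $\|f_0/w\|_{L^{p'}(E_0)}\le1$, and apply Corollary 9 to $(f_0,f)$ with the weights $(1/w,w)$. Then
$$
\sum_k\int h_kf_{0,k}\le\Phi(C[w]_p^\gamma)\sum_k\|f_kv_{1,k}\|_q\|f_{0,k}v_{0,k}\|_{q'}\le C\Phi(C[w]_p^\gamma)\|fw\|_{L^p(E)}.
$$
Take the supremum over $f_0$ and let $I\uparrow\mathbb N$. The last step is allowed because $E$ is reflexive, and so has the Fatou property. ∎

## 5. Proof of Theorem 3

We use the notation of Theorem 2. For admissible $\vec x$, let $\mathcal F_{\vec x}$ consist of all tuples
$$
h=\Big\|\Big(g_l\prod_{j=1}^m\langle F_{j,l}\rangle_{r_j,Q_l}\Big)_l\Big\|_{\ell^x},\qquad f_j=\|(F_{j,l})_l\|_{\ell^{x_j}}.
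$$
Here $(Q_l)$ is a finite sequence of cubes, $g_l$ and $F_{j,l}$ are bounded and supported in $Q_l$, and $\langle g_l\rangle_{s,Q_l}\le1$.

Hölder's inequality gives
$$
\|g_lv\|_q\le|Q_l|^{1/q}\langle v\rangle_{1/\delta_0(\vec q),Q_l},\qquad
\langle F_{j,l}\rangle_{r_j,Q_l}\le|Q_l|^{-1/q_j}\|F_{j,l}v_j\|_{q_j}\langle v_j^{-1}\rangle_{1/\delta_j(\vec q),Q_l}.
$$
Multiply these and apply Hölder's inequality in $l$. It follows that $\mathcal F_{\vec q}$ satisfies (1.4) with $\Phi(\tau)=\tau$.

Suppose that the conclusion of Theorem 2 holds for this family with an exponent $\gamma'$. Since $[\vec w]_{\vec p}\ge1$ and $\gamma\ge1$, we may assume $\gamma'\ge0$. For each $\vec x\in\{\vec q,\vec t^{\,(1)},\dots,\vec t^{\,(d)}\}$ we then have
$$
\|hw\|_p\le C[\vec w]_{\vec p}^{\gamma'}\prod_j\|f_jw_j\|_{p_j}\qquad\text{on }\mathcal F_{\vec x}.\tag{5.1}
$$
For $\vec x=\vec q$, use a sequence with one nonzero term. For $\vec x=\vec t^{\,(i)}$, note that a tuple built from a single cube belongs to $\mathcal F_{\vec q}$, and place such tuples along the $i$-th index of $\mathbb N^d$.

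Put $a_j=\delta_j(\vec p)$. We show that (5.1) forces
$$
\gamma'a_j\ge\delta_j(\vec x)\qquad(0\le j\le m).\tag{5.2}
$$
This gives $\gamma'\ge\gamma$.

Let $L$ be a large integer, and set
$$
Q_l=[-2^{-l},2^{-l}]^n,\quad A_l=Q_l\setminus Q_{l+1},\quad B=Q_L\setminus Q_{2L},\quad\nu(y)=|y|^n,\quad\sigma=\nu^{1/L-1}.
$$
We use the cubes $Q_1,\dots,Q_L$. With constants independent of $L$, we have $\nu\simeq|Q_l|$ on $A_l$, $\sigma\simeq\nu^{-1}$ on $Q_1\setminus Q_{2L}$, and $\int_B\nu^{-1}\simeq L$. We also have the standard power weight estimate $[\sigma]_{A_1}\lesssim L$.

*Case $1\le j\le m$.* Take $w_j=\sigma^{-a_j}$, and $w_i=1$ for $i\ne j$. Then $[\vec w]_{\vec p}\le[\sigma]_{A_1}^{a_j}\lesssim L^{a_j}$. Choose
$$
g_l=1_{A_l},\qquad F_{j,l}=\nu^{-1/r_j}1_B,\qquad F_{i,l}=|Q_l|^{-1/p_i}1_{A_l}\quad(i\ne j).
$$
Since $\langle F_{j,l}\rangle_{r_j,Q_l}\simeq(L/|Q_l|)^{1/r_j}$, we have $hw\simeq L^{1/r_j}|Q_l|^{-1/p}$ on $A_l$. Hence
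$$
\|hw\|_p\simeq L^{1/r_j+1/p},\qquad\|f_jw_j\|_{p_j}\simeq L^{1/x_j+1/p_j},\qquad\|f_iw_i\|_{p_i}\simeq L^{1/p_i}\quad(i\ne j).
$$
So (5.1) gives $L^{\delta_j(\vec x)}\lesssim L^{\gamma'a_j}$.

*Case $j=0$.* Take $w_1=\sigma^{a_0}$, and $w_i=1$ for $i>1$. Then $[\vec w]_{\vec p}\lesssim L^{a_0}$. Choose
$$
g_l=c\Big(\frac{|Q_l|}{L\nu}\Big)^{1/s}1_B,\qquad F_{i,l}=|Q_l|^{-1/p_i}w_i^{-1}1_{A_l},
$$
where $c>0$ is independent of $L$ and so small that $\langle g_l\rangle_{s,Q_l}\le1$. Now $\prod_i\langle F_{i,l}\rangle_{r_i,Q_l}\simeq|Q_l|^{-1/s}$. Therefore $hw\simeq L^{1/x-1/s}\nu^{-1/p}1_B$, and
$$
\|hw\|_p\simeq L^{\delta_0(\vec x)+1/p},\qquad\|f_iw_i\|_{p_i}\simeq L^{1/p_i}.
$$
So (5.1) gives $L^{\delta_0(\vec x)}\lesssim L^{\gamma'a_0}$.

Letting $L\to\infty$ proves (5.2). Hence Theorem 2 is optimal.

For Theorem 1, fix $i$. Let $\mathcal F$ consist of the tuples $(h\prod_{l\ne i}f_l,f_1,\dots,f_m)$, where $(h,f_i)$ belongs to the linear family $\mathcal F_{q_i}$ for the range $(r_i,s_i)$, and the other $f_l$ are arbitrary. By Hölder's inequality, (1.1) holds with $\Phi=\tau_i$.

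In the conclusion, take $w_l=1$ for $l\ne i$, and take the supremum over the corresponding sequences $(f_{l,k})_k$ of norm one. This recovers the linear vector-valued inequality for $\mathcal F_{q_i}$, with the same exponent. By the first part, that exponent is at least $\gamma_i$. ∎
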